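\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\ra}{\rightarrow}
\newcommand{\iso}{\simeq}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{Abelian fibrations and the Kummer construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Calabi--Yau counterpart of Matsushita's theorem: for equidimensional abelian fibrations in even dimension, and under an assumption excluding multiple fibers in any dimension, the dimension of the fiber exceeds that of the base by at most one. Kummer varieties show that this is sharp in every dimension. Over a curve we need no assumption and we find all possible multiplicities of fibers. This gives simply connected Calabi--Yau threefolds carrying nef line bundles without sections.
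\end{abstract}

\maketitle

\section{Introduction}

The Kummer surface of a product of two elliptic curves inherits an elliptic fibration from each projection. The same happens for the higher dimensional Kummer varieties of Andreatta and Wi\'sniewski \cite{AW}, which are crepant resolutions of finite quotients $A/G$ of abelian varieties. Once reducible actions are allowed, an equivariant projection $A\ra A'$, with $G$ acting faithfully on $A'$, fibers the resolution in abelian varieties.

The fibers of $A\ra A'$ can have any dimension, and one may ask whether this is still so for a smooth Calabi--Yau variety, of Kummer type or not. For irreducible symplectic manifolds the answer is Matsushita's theorem: fiber and base have the same dimension \cite{Mat99}. We work in the following setting:
\begin{itemize}
\item $X$ is a complex projective manifold of dimension $n$ with trivial canonical bundle,
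\item $f:X\ra B$ is a morphism with connected fibers onto a normal projective variety of dimension $k>0$, whose general fiber is an abelian variety of dimension $g=n-k>0$.
\end{itemize}
We call $X$ Calabi--Yau if it is simply connected and $H^p(X,\cO_X)=0$ for $0<p<n$. For $k\geq 2$ we need one of two assumptions:

a) $B$ is smooth and there are no multiple fibers in codimension one (this holds, for instance, if $f$ has a section);

b) $f$ is equidimensional.

\smallskip
Under either of them we show that the direct images of $\cO_X$ on a smooth orbifold base form an exterior algebra, however bad the singular fibers are (theorem \ref{exterior}). From this we deduce the main result, theorem \ref{main}: a Calabi--Yau manifold satisfies
$$g\leq k+1,\qquad\hbox{that is}\qquad \dim X\leq 2\dim B+1,$$
if a) holds, or if b) holds and either $n$ is even or $f$ has a rational section. For even $n$ the bound reads $g\leq k$, and we prove it for every $X$ with $\chi(\cO_X)\neq0$.

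\medskip
In section \ref{curves} we take $k=1$ and assume only that $X$ is simply connected. Then $\dim X\leq 3$, there are at most two multiple fibers, and their multiplicities are coprime and at most $6$. All such pairs occur. As a consequence there is a Calabi--Yau threefold with a nef line bundle $H$ such that $H^0(X,H^m)=0$ for $m=1,2,3,4$, and again for $m=19$. In section \ref{kummer} we construct Kummer varieties attaining the bound in each dimension, and we compute their Betti numbers by the method of \cite{AW}.

We do not prove the bound for all abelian fibrations. For $k\geq2$ we leave open the fibrations which satisfy neither a) nor b) and, when $n$ is odd, those which satisfy b) but not a).

\medskip
The closest earlier result we know is due to Zhang and Zuo \cite{ZZ}. For \emph{semistable} abelian fibrations they obtain $\dim X\leq3$ over $\bP^1$, and in general a bound depending on the base variety. The exterior algebra statement for Lagrangian fibrations is Matsushita's \cite{Mat05}; N\'eron models are used in that setting in \cite{Kim}. Fibered threefolds were studied by Oguiso \cite{Ogu}, and boundedness in fixed dimension is proved in \cite{EFGMS}. Multiple fibers of Lagrangian fibrations and of fibrations in Calabi--Yau manifolds are the subject of \cite{KOS}.

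\section{Notation and preliminaries}

We also need the local situation. Thus an \emph{abelian fibration} is a projective morphism with connected fibers $f:X\ra B$, from a smooth quasi-projective variety with trivial canonical bundle onto a normal variety, whose general fiber is an abelian variety of dimension $g$. By $\Omega$ we denote a nowhere vanishing top form on $X$, and we write $R^i$ for $R^if_*\cO_X$.

The \emph{multiplicity} $m_Z$ of $f$ along a prime divisor $Z\subset B$ is the greatest common divisor of the coefficients of $f^*Z$ over the generic point of $Z$. We say that $f$ has no multiple fibers if all $m_Z$ are $1$.

\subsection{Direct images}
We use the following results of Koll\'ar, see \cite{Kol86} and \cite[Ch.~10]{Kol95}.

\begin{theorem}\label{kollar}
Let $f:X\ra B$ be a surjective projective morphism of quasi-projective varieties with $X$ smooth. The sheaves $R^if_*\omega_X$ are torsion free and $Rf_*\omega_X\iso\bigoplus_i R^if_*\omega_X[-i]$. If $B$ is projective and a line bundle $L$ on $X$ is numerically the pull-back of an ample $\Q$-divisor, then $H^j(B,R^if_*(\omega_X\otimes L))=0$ for $j>0$.
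\end{theorem}

The next lemma is a standard consequence.

\begin{lemma}\label{free}
For an abelian fibration with smooth base all $R^i$ are locally free.
\end{lemma}

\begin{proof}
By duality $R\mathcal{H}om(Rf_*\cO_X,\omega_B)\iso Rf_*\cO_X[g]$. Since $Rf_*\cO_X$ splits, $\mathcal{E}xt^j(R^i,\omega_B)$ is a direct summand of $R^{g-i+j}$ and so it is torsion free. For $j>0$ it is also a torsion sheaf, hence zero.
\end{proof}

\subsection{Multiple fibers}
Here the smoothness of $X$ is essential.

\begin{lemma}\label{torsor}
Let $f:X\ra S$ be an abelian fibration over a smooth curve and let $0\in S$. If the fiber $X_0$ is not multiple then it has a component of multiplicity one. If it is multiple then the monodromy $T$ around $0$, acting on $H_1$ of a smooth fiber, has eigenvalue $1$.
\end{lemma}

\begin{proof}
Let $K=\C((t))$ be the completed field at $0$. Then $X_K$ is a torsor under an abelian variety $A$, with class $\xi\in H^1(K,A)$. If $\xi=0$ there is a formal section, and it meets $X_0$ in a reduced component because $X$ is smooth.

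An arc transversal to a component of multiplicity $m$ gives a point of degree $m$ on $X_K$, so $m\xi=0$. This proves the first claim. Next, $A(\overline K)$ modulo torsion is uniquely divisible, so $H^1(K,A)$ is a quotient of $H^1(K,A_{tors})=A_{tors}/(T-1)A_{tors}$. This group vanishes if $1$ is not an eigenvalue of $T$.
\end{proof}

\subsection{Equidimensional case}
We need a recent theorem of Liu \cite{Liu}; it is used only under assumption b).

\begin{theorem}\label{liu}
If a smooth variety has a surjective equidimensional projective morphism onto a normal variety $U$, then $U$ has quotient singularities.
\end{theorem}

\begin{proposition}\label{base}
Assume a) or b). Then $f$ factors through a morphism $\varphi:X\ra\cB$ to a smooth Deligne--Mumford stack, with coarse space $B$ and trivial generic stabilizer, such that over each \'etale chart $U\ra\cB$ the map $X_U\ra U$ is an abelian fibration without multiple fibers. If b) holds and $f$ has a rational section then a) holds.
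\end{proposition}

\begin{proof}
In case a) take $\cB=B$. Assume b), and let $B_b$ be the henselization of $B$ at a point $b$. Call a finite normal connected cover $U\ra B_b$ admissible if its ramification indices over every prime divisor $Z$ divide $m_Z$. By Abhyankar's lemma a compositum of admissible covers is admissible. No divisor of $X$ is mapped to a set of codimension two. So the normalization $X_U$ of $X\times_BU$ is unramified over $X\times_BB_b$ in codimension one, and \'etale by purity.

Cut $X$ by $g$ general hyperplanes through a point over $b$ and henselize at this point. We get a strictly henselian scheme $\Sigma$ which is finite and surjective over $B_b$. The \'etale cover $X_U$ splits over $\Sigma$, hence $\Sigma\ra B_b$ factors through $U$. Therefore there is a maximal admissible cover $U$, and it is Galois with some group $\Gamma$. We spread it out over an \'etale neighborhood of $b$, which we shrink when needed.

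By \ref{liu}, applied to $X_U\ra U$, the variety $U$ has quotient singularities. By maximality its germ over $b$ has no cover unramified in codimension one, so it is smooth. If $Z'\subset U$ lies over $Z$ with ramification index $e$, the multiplicity of $X_U\ra U$ along $Z'$ is $m_Z/e$. Taking a root of this order of an equation of $Z'$ gives again an admissible cover, hence $e=m_Z$.

For two such charts $U,U'$ the normalization of $U\times_BU'$ is \'etale over both, by Abhyankar's lemma and purity. As in \cite[2.8]{Vis}, these normalizations form an \'etale groupoid which defines $\cB$. The maps $X_U\ra U$ define $\varphi$.

A rational section of $f$ gives a $\Gamma$-equivariant rational section of $X_U\ra U$. Take $\gamma\in\Gamma$ and coordinates on $U$ in which $\gamma$ acts diagonally, with eigenvalues $\zeta^{a_i}$, $a_i\geq1$. For general $c_i$ the section is defined on the punctured arc $s\mapsto(c_is^{a_i})_i$. Its limit for $s\ra0$ is a point of $X_U$ fixed by $\gamma$. But $\Gamma$ acts freely on $X_U$, so $\Gamma$ is trivial and $\cB=B$.
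\end{proof}

\section{Computing cohomology}

The cohomology of the structure sheaf of an abelian variety is an exterior algebra. When the variety degenerates, cup products may vanish on the special fiber. We first show that this does not happen in our situation and then apply Riemann--Roch.

\subsection{One parameter families}

\begin{lemma}\label{key}
Let $f:X\ra S$ be an abelian fibration over a smooth curve whose fiber over $0\in S$ is not multiple. Then the cup products $\bigwedge^iR^1\ra R^i$ are isomorphisms at $0$.
\end{lemma}

\begin{proof}
By \ref{torsor} the fiber $X_0$ has a reduced component. Passing to an affine \'etale neighborhood of $0$, we may assume that $f$ has a section and is smooth outside $X_0$. We may also assume that $t$ is an \'etale coordinate on $S$ vanishing only at $0$. Let $\cA\ra S$ be the N\'eron model \cite{BLR} of the generic fiber. After shrinking $S$, choose a basis $v_1,\dots,v_g$ of $\Lie(\cA/S)$. We view the $v_j$ as translation invariant vertical vector fields on $X\setminus X_0$. The function
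$$h=(\Omega/dt)(v_1,\dots,v_g)$$
is constant on fibers. We claim that the $v_j$ are regular on $X$ and that $h$ is a unit at $0$.

Let $D$ be a component of $X_0$, of multiplicity $m$. Let $S'\ra S$ be given by $s^m=t$, and let $\cA'\ra S'$ be the N\'eron model after this base change. The normalization of $X\times_SS'$ has an open set $V$, meeting the preimage of $D$, which is \'etale over $X$ and smooth over $S'$. The N\'eron mapping property gives a morphism $\psi:V\ra\cA'$.

In the other direction, the natural rational map $\cA'\dashrightarrow X$ is defined in codimension one, since $X$ is proper over $S$. So $\Omega$ pulls back to a regular form $\Omega'$ on $\cA'$. Now $\psi^*\Omega'$ is the pull-back of $\Omega$ to $V$, which has no zeros. Hence $\psi$ is \'etale and $\Omega'$ has no zeros on $\psi(V)$.

The homomorphism $\cA\times_SS'\ra\cA'$ sends $v_j$ to a section of $\Lie(\cA'/S')$, that is, to a vector field regular on the whole of $\cA'$. Both $V\ra\cA'$ and $V\ra X$ are \'etale, so $v_j$ has no pole along $D$. If we take $D$ with $m=1$, then $\cA'=\cA$ and $\Omega'=\pm h\,v_1^*\wedge\dots\wedge v_g^*\wedge dt$. This form is regular and nonzero at a point over $0$, so $h$ is a unit. The claim is proved.

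Let $\eta\in H^1(X,\Omega^1_X)$ be a relatively ample class and put $u_j=\iota_{v_j}\eta\in H^1(X,\cO_X)$. On a smooth fiber we represent $\eta$ by a constant form and find
$$\int_{X_t}(\Omega/dt)\wedge u_1\wedge\dots\wedge u_g=\pm\frac{h(t)}{g!}\int_{X_t}\eta^g .$$
Thus the trace $R^g\iso R^gf_*\omega_{X/S}\ra\cO_S$ takes $u_1\cdots u_g$ to a unit at $0$. So $\bigwedge^gR^1\ra R^g$ is an isomorphism of line bundles at $0$.

The pairing between $\bigwedge^iR^1$ and $\bigwedge^{g-i}R^1$ is perfect. It follows that $\bigwedge^iR^1\ra R^i$ is injective on the fiber at $0$. Both bundles have rank $\binom gi$, so we are done.
\end{proof}

\subsection{Arbitrary base}

\begin{theorem}\label{exterior}
For an abelian fibration with smooth base and no multiple fibers, $R^1$ is locally free of rank $g$ and $R^i=\bigwedge^iR^1$. Consequently, under a) or b), $\cV=R^1\varphi_*\cO_X$ is a vector bundle of rank $g$ on $\cB$ and $R^i\varphi_*\cO_X=\bigwedge^i\cV$.
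\end{theorem}

\begin{proof}
By \ref{free} the cup product is a map between vector bundles of the same rank. So it is enough to check that it is bijective at a general point of each prime divisor $Z$.

Take a general complete intersection curve $C$ meeting $Z$. Then $f$ is flat near $C$, and since all $R^i$ are locally free their formation commutes with restriction to $C$. By Bertini's theorem $f^{-1}(C)$ is smooth and its fibers over $C\cap Z$ are not multiple. By adjunction its canonical bundle is trivial locally over $C$. Thus \ref{key} applies. The last statement follows from \ref{base}.
\end{proof}

\begin{theorem}\label{main}
Let $f:X\ra B$ be an abelian fibration of a projective manifold with trivial canonical bundle, with fibers of dimension $g$ and base of dimension $k$.
\begin{enumerate}
\item Assume a) or b). If $\chi(\cO_X)\neq0$ then $g\leq k$. More precisely, for every line bundle $L$ on $B$ the polynomial $m\mapsto\chi(X,f^*L^m)$ has degree at most $k-g$, and it vanishes if $g>k$.
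\item Assume a), or assume b) and that $f$ has a rational section. If $H^p(X,\cO_X)=0$ for $0<p<n$ then $g\leq k+1$. In case of equality $\int_Bc_k(\cV^*)=k+1$.
\end{enumerate}
\end{theorem}

Part (1) applies to Calabi--Yau manifolds of even dimension, where $\chi(\cO_X)=2$. It allows a singular base and multiple fibers.

\begin{proof}
Let $x_1,\dots,x_g$ be the Chern roots of $\cV$.

(1) The morphism $\varphi$ is proper and representable, so the Grothendieck--Riemann--Roch formula holds for it in its usual form, see \cite{EG}, \cite{Toen}. Together with \ref{exterior} it gives
$$\varphi_*\td(X)=\ch(R\varphi_*\cO_X)\,\td(\cB)=\prod_{j=1}^g(1-e^{x_j})\,\td(\cB).$$
We apply Hirzebruch--Riemann--Roch on the manifold $X$, so that no twisted sectors appear, and we get
$$\chi(X,f^*L^m)=\int_\cB e^{mc_1(L)}\prod_{j=1}^g(1-e^{x_j})\,\td(\cB).$$
The product has no terms of degree less than $g$, which proves (1).

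(2) By \ref{base} we may assume a), so $\cB=B$. By \ref{kollar} and \ref{exterior},
$$H^p(X,\cO_X)=\bigoplus_{i+j=p}H^j(B,{\textstyle\bigwedge^i}\cV).$$
So the groups on the right vanish, except for $(i,j)=(0,0)$ and $(i,j)=(g,k)$, where they have dimension one. Riemann--Roch on $B$ now yields an identity of polynomials in $y$:
$$1+(-1)^ky^g=\sum_i\chi(B,{\textstyle\bigwedge^i}\cV)\,y^i=\int_B\prod_{j=1}^g\big((1+y)+y(e^{x_j}-1)\big)\,\td(B).$$
A product of more than $k$ classes $e^{x_j}-1$ is zero. Hence, for $g>k$, the right hand side is divisible by $(1+y)^{g-k}$. The left hand side has only simple roots, so $g\leq k+1$. If $g=k+1$, the derivatives of the two sides at $y=-1$ are $k+1$ and $(-1)^k\int_Bc_k(\cV)$.
\end{proof}

\section{Building upon a curve: $k=1$}\label{curves}

\subsection{Dimension and multiplicities}

\begin{theorem}\label{curve}
Let $X$ be a simply connected projective manifold with trivial canonical bundle, with an abelian fibration $f$ over a curve. Then $\dim X\leq3$. There are at most two multiple fibers, and their multiplicities are coprime and at most $6$.
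\end{theorem}

\begin{proof}
The base is $\bP^1$. If the $m_i$ are the multiplicities of the multiple fibers, then $\pi_1(X)$ maps onto the group $\langle\gamma_i\mid\prod\gamma_i=\gamma_i^{m_i}=1\rangle$. This group is trivial only if there are at most two $m_i$ and they are coprime. So we may write the fibers over $0$ and $\infty$ as $pF_0$ and $qF_\infty$, with coprime multiplicities $p,q\geq1$, and no other fiber is multiple.

Choose integers with $aq+bp=1$ and set $H=\cO_X(aF_0+bF_\infty)$. Then $F_\infty$ and $F_0$ are the divisors of sections $u\in H^0(H^p)$ and $v\in H^0(H^q)$. Let $\widehat X\ra X$ be the $\C^*$-bundle $\mathrm{Spec}\bigoplus_{m\in\Z}H^m$. The map
$$\hat f=(u,v):\widehat X\ra W=\C^2\setminus\{0\}$$
is a $\C^*$-equivariant flat abelian fibration without multiple fibers, with the same general fiber as $f$. Since $\widehat X\ra X$ and $W\ra\bP^1$ are affine,
\begin{equation}\label{weights}
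H^j(W,R^i\hat f_*\cO_{\widehat X})=\bigoplus_{m\in\Z}H^j(\bP^1,R^if_*H^m),
\end{equation}
where $m$ is the weight.

Grade $P=\C[u,v]$ by $\deg u=p$ and $\deg v=q$. The sections of the vector bundle $R^1\hat f_*\cO_{\widehat X}$ form a graded reflexive $P$-module. Such a module is free, say $\bigoplus_{j=1}^gP(-d_j)$. By \ref{exterior} the other direct images are its exterior powers. The manifold $\widehat X$ has an invariant volume form, so $R^g\hat f_*\cO_{\widehat X}\iso\omega_W$ equivariantly. Hence
$$d_1+\dots+d_g=p+q.$$

\emph{All $d_j$ are positive.} The bundle $R^{g-1}\hat f_*\cO_{\widehat X}$ has the summand $P(d_j-p-q)$, whose first cohomology on $W$ is nonzero in weight $-d_j$. By (\ref{weights}) we get $H^1(\bP^1,R^{g-1}f_*H^{-d_j})\neq0$. If $d_j<0$ this contradicts \ref{kollar}. If $d_j=0$ it gives $H^{n-1}(X,\cO_X)\neq0$, while this group is dual to $H^1(X,\cO_X)=0$.

\emph{Some $d_j$ is divisible by $p$.} We may assume $p\geq2$. The group $\mu_p\subset\C^*$ acts freely on the projective scheme $F=\hat f^{-1}(1,0)$. The isotypic parts of $\sum(-1)^iH^i(F,\cO_F)$ are Euler characteristics of torsion line bundles on $F/\mu_p$, so they are all equal. Thus a generator $\zeta$ of $\mu_p$ has trace zero on this virtual representation. By \ref{exterior} and base change the trace is $\prod_j(1-\zeta^{d_j})$, which proves the assertion. In the same way some $d_j$ is divisible by $q$.

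If $p,q\geq2$ then $pq>p+q$, so the two indices are different. Hence $g=2$ and $\{d_1,d_2\}=\{p,q\}$. If $q=1$ then some $d_j$ is at least $p$ and the sum is $p+1$, so $g\leq2$; moreover $g=1$ forces $p=1$. The case $p=1$ is symmetric.

It remains to bound $p$ when $g=2$ and $p\geq2$. We compare the monodromy with the log canonical threshold of the fiber, as in \cite{HN}. The monodromy around $0$ on $H_1$ is integral, symplectic and quasi-unipotent. By \ref{torsor} its eigenvalues are $1,1,\epsilon,\epsilon^{-1}$, where $\epsilon$ is a root of unity of order $e\leq6$. So its eigenvalues on $H^2$ are $e$-th roots of unity.

By the regularity theorem \cite{Del}, the periods of $\omega_t=\Omega/dt$ are finite sums of terms $t^\alpha(\log t)^j$ times holomorphic functions, with $\alpha\in\frac1e\Z$. The positive single valued function $\int_{X_t}\omega_t\wedge\overline\omega_t$ is a Hermitian form in the periods. Hence its mean over $|t|=r$ is asymptotic to a multiple of $r^{2\alpha}|\log r|^j$, for some $\alpha\in\frac1e\Z$ and $j\geq0$. It follows that $|t|^{-2c}\,\Omega\wedge\overline\Omega$ is integrable near the fiber exactly when $c<\alpha+1$. It is integrable for $c=0$ and it is not for $c=1/p$. Therefore $1/e\leq\alpha+1\leq1/p$, and $p\leq6$.
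\end{proof}

\subsection{Existence}
We twist the fiber products of Schoen \cite{Sch}.

\begin{proposition}\label{exist}
For all coprime $p,q\in\{1,\dots,6\}$ there is a Calabi--Yau threefold with an abelian fibration over $\bP^1$ whose fibers over $0$ and $\infty$ have multiplicities $p$ and $q$, and which has no other multiple fiber.
\end{proposition}

\begin{proof}
Consider the rational elliptic surfaces
$$J_1:\ y^2=x^3+x+t,\qquad\qquad J_2:\ y^2=x^3+x+t^{-1}.$$
They have a fiber of type $II^*$ over $\infty$ and over $0$, respectively. Each has two more singular fibers, which are nodal, and these lie over four different points of $\C^*$. Let $S_1$ be a logarithmic transform of $J_1$ of order $p$ along the smooth fiber over $0$. Let $S_2$ be one of $J_2$ of order $q$ over $\infty$. These are Halphen surfaces, in particular projective \cite[Ch.~V]{CD}. Over $\C^*$ the fiber product of $S_1$ and $S_2$ is smooth. It has the volume form $\Omega=\omega_1\wedge\omega_2\wedge dt/t$, where $\omega_i=dx/y$.

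To extend it over $0$, put $t=s^p$ and let $S_i'$ be the relatively minimal smooth model of the pull-back of $S_i$ to the affine $s$-line. The group $\mu_p$ acts on both surfaces. The family $S_1'$ is smooth over $s=0$ and the action on it is free. So the quotient of the fiber product of $S_1'$ and $S_2'$ by $\mu_p$ is smooth, and it extends our threefold over $0$. The new fiber has multiplicity $p$, since $S_2'$ has a local section at $s=0$.

In the variables $x'=s^2x$ and $y'=s^3y$ the equation of $J_2$ becomes
$$y'^2=x'^3+s^4x'+s^{6-p}.$$
For $1\leq p\leq6$ this is a minimal Weierstrass equation. So $dx'/y'=s^{-1}\omega_2$ generates the relative dualizing sheaf of $S_2'$ at $s=0$, and $\Omega=p\,\omega_1\wedge(dx'/y')\wedge ds$ extends without zeros. We do the same at $\infty$ and obtain a compact manifold $X\ra\bP^1$ with trivial canonical bundle.

By Zariski's lemma, the pull-back over $s\neq0$ of an ample divisor of $S_i$ extends to a $\mu_p$-invariant $\Q$-divisor on $S_i'$ which is positive on all components over $s=0$. The same holds at $\infty$. These divisors give a relatively ample $\Q$-divisor on $X$, so $X$ is projective.

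Since $p$ and $q$ are coprime, the fundamental group of a smooth fiber $E_1\times E_2$ maps onto $\pi_1(X)$. So $\pi_1(X)$ is abelian, and it is a quotient of the monodromy coinvariants of $H_1(E_1,\Z)\oplus H_1(E_2,\Z)$. These vanish, because a monodromy $T$ of type $II^*$ has $\det(T-1)=1$. Thus $X$ is simply connected, and $H^2(X,\cO_X)=H^1(X,\cO_X)^*=0$.
\end{proof}

A nef and big line bundle on a Calabi--Yau threefold has a section, by Riemann--Roch and Miyaoka's inequality. Effectivity of nef and movable classes which are not big is discussed in \cite[3.1]{GSSW}. It turns out that bigness cannot be omitted.

\begin{corollary}\label{nef}
For $X$ as in \ref{exist} there is a semiample line bundle $H$ with
$$\sum_{m\geq0}h^0(X,H^m)\,z^m=\frac1{(1-z^p)(1-z^q)}.$$
In particular, for $(p,q)=(5,6)$ we have $H^0(X,H^m)=0$ for $m=1,2,3,4,7,8,9,13,14,19$.
\end{corollary}

\begin{proof}
Take $H$ from the proof of \ref{curve}. We have $H^{pq}=f^*\cO(1)$, and (\ref{weights}) with $i=j=0$ gives $\bigoplus_mH^0(X,H^m)=\C[u,v]$.
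\end{proof}

\section{Building upon products of elliptic curves}\label{kummer}

In this section groups act on abelian varieties by affine maps. Recall that the fundamental group of $A/G$ is the quotient of the corresponding crystallographic group by the subgroup generated by the elements with fixed points \cite{Arm}. A resolution has the same fundamental group \cite[7.8]{Kol93}.

\subsection{The bound is sharp}
Let $E$ be an elliptic curve, $\tau\in E$ a point of order two, and $n\geq2$. For $i=1,\dots,n-1$ let $\sigma_i$ be the involution of $A=E^n$ given by
$$z_i\mapsto-z_i,\qquad z_{i+1}\mapsto\tau-z_{i+1},$$
the other coordinates being fixed. The $\sigma_i$ generate a group $G\iso\Z_2^{n-1}$. Its linear part is the group of even sign changes used in \cite{CH}. The half periods keep fixed loci apart, a device familiar from \cite{Joy}.

For $M\subset\{1,\dots,n-1\}$ put $\sigma_M=\prod_{i\in M}\sigma_i$. If $M$ contains two consecutive numbers then $\sigma_M$ translates one coordinate by $\tau$, so it has no fixed points. Otherwise its fixed locus is the transversal intersection of the fixed loci of the $\sigma_i$ with $i\in M$. So $A/G$ is locally a product of $A_1$ singularities and a smooth factor. Blow up the fixed loci of all $\sigma_i$ and divide by $G$. The result is a projective crepant resolution $X_n\ra A/G$.

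\begin{proposition}\label{sharp}
The variety $X_n$ is a Calabi--Yau manifold. It has an abelian fibration over $(\bP^1)^k$, with $k=\lfloor n/2\rfloor$, which satisfies a). Thus both inequalities in \ref{main} are sharp for every $k$. The Poincar\'e polynomial of $X_n$ is the coefficient of $z^n$ in
$$\frac{Q}{1-4t^2z^2Q},\qquad\hbox{where}\qquad Q=\frac1{1-(1+t^2)z}+\frac1{1-2tz}.$$
\end{proposition}

\begin{proof}
Invariant holomorphic forms on $A$ exist only in degrees $0$ and $n$. A lift of $\sigma_i$ to $\C^n$ which moves only the coordinates $i$ and $i+1$ has a fixed point, and such lifts generate the crystallographic group. So $X_n$ is Calabi--Yau.

Project $A$ onto the product $E^k$ of the even coordinates. The group $G$ acts faithfully on $E^k$, as a product of groups acting on the factors, and the quotient is $(\bP^1)^k$. Hence the general fiber of $X_n\ra(\bP^1)^k$ is $E^{n-k}$. Over a general point of a branch divisor the fiber is the product of $E^{n-k-1}$ and a curve of type $I_0^*$, so it is not multiple.

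For the Betti numbers we use Poincar\'e polynomials with coefficients in the representation ring of $G$, following \cite{AW}. By the blow-up formula $H^*(X_n)$ is the $G$-invariant part of $\bigoplus_MH^{*-2|M|}(A^{\sigma_M})$. Let $\chi_1,\dots,\chi_{n-1}$ be the characters dual to the basis $\sigma_i$, and put $\chi_0=\chi_n=1$. The polynomial of a nonzero summand is the product of the factors
$$4t^2(1+\chi_{i-1})(1+\chi_{i+1})\quad\hbox{for } i\in M,$$
and of the factors $1+t^2+2t\,\chi_{i-1}\chi_i$, one for each coordinate $i$ not moved by $\sigma_M$.

The coordinates which are not moved form $|M|+1$ runs of consecutive numbers, possibly empty. When we take the invariant part, a run of length $j$ contributes $(1+t^2)^j+(2t)^j$ and each element of $M$ contributes $4t^2$. Summing over $M$ gives the coefficient of $z^n$ in $\sum_r(4t^2z^2)^rQ^{r+1}$.
\end{proof}

For $n=2$ we recover a Kummer surface. For $n=3$ the polynomial is
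$$1+19t^2+40t^3+19t^4+t^6.$$

\subsection{A Kummer threefold with two multiple fibers}
The phenomenon of \ref{nef} occurs already among Kummer varieties. Let $\rho=e^{2\pi i/3}$ and $E_\rho=\C/\Z[\rho]$. The triangle group
$$\Gamma=\langle\alpha,\beta\mid\alpha^2=\beta^3=(\alpha\beta)^6=1\rangle$$
acts on $\C$, with $\alpha$ and $\beta$ having linear parts $-1$ and $\rho$. Take $\tau_1\in E_\rho$ of order $2$ and $\tau_2\in E$ of order $3$, and let $\Gamma$ act on $E_\rho\times E$ by
$$\alpha(z_1,z_2)=(z_1+\tau_1,-z_2),\qquad\beta(z_1,z_2)=(\rho^2z_1,z_2+\tau_2).$$
The kernel of this action is a lattice $\Lambda$ of translations of $\C$. The finite group $G=\Gamma/\Lambda$ acts on $A=E_\rho\times E\times\C/\Lambda$ and preserves the volume form. By \cite{BKR} there is a projective crepant resolution $X\ra A/G$.

\begin{proposition}
The Kummer variety $X$ is a Calabi--Yau threefold with a nef line bundle which has no sections.
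\end{proposition}

\begin{proof}
The linear part of $\alpha\beta$ on $A$ does not have eigenvalue $1$, so all lifts of its conjugates to $\C^3$ have fixed points. The subgroup generated by these lifts contains the lattice of $A$. It maps onto $G$, since $\alpha^2=\beta^3=\alpha\beta=1$ implies $\alpha=\beta=1$. So $X$ is simply connected, hence Calabi--Yau.

The groups $\langle\alpha\rangle$ and $\langle\beta\rangle$ act freely on $E_\rho\times E$. Therefore the abelian fibration $X\ra\C/\Gamma=\bP^1$ has fibers of multiplicities $2$ and $3$, and by \ref{curve} it has no other multiple fiber. As in \ref{nef}, the bundle $H$ is nef and $H^0(X,H)=0$.
\end{proof}

\end{document}
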